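\documentclass{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem,microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Rb}{\overline{\RR}}
\newcommand{\OO}{\mathcal O}
\newcommand{\quot}{\twoheadleftarrow}
\newcommand{\Mn}{\mathrm M^{\natural}}
\DeclareMathOperator{\FlDr}{FlDr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\numberwithin{equation}{section}

\title{When partial flags of tropical linear spaces complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

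\begin{document}

\begin{abstract}
We determine all $r\leq s\leq n$ for which every valuated quotient of ranks $r$ and $s$ on $n$ elements extends to a complete flag.
In particular, every partial flag of tropical linear spaces on at most seven elements completes, so Eur's eight-element counterexample is as small as possible.
We also construct tropical linear spaces of arbitrarily large dimension that contain a tropical line with no tropical linear space of any intermediate dimension in between.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a set with $n$ elements, and let $\Rb=\RR\cup\{\infty\}$.
We abbreviate small sets and unions by juxtaposition, so that $ij=\{i,j\}$ and $Xij=X\cup\{i,j\}$.
A finite list of elements of $\Rb$ \emph{vanishes} if its minimum is $\infty$ or occurs at least twice.
Given $r\leq s$ and functions $f:\binom Er\to\Rb$ and $g:\binom Es\to\Rb$, consider the lists
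\begin{equation}\label{eq:incidence}
 \bigl(f(Ij)+g(J\setminus j)\bigr)_{j\in J\setminus I},
 \qquad I\in\tbinom E{r-1},\quad J\in\tbinom E{s+1}.
\end{equation}
A function $f\not\equiv\infty$ is a \emph{valuated matroid} of rank $r$ \cite{DW} if these lists vanish for $g=f$.
It determines a \emph{tropical linear space} $L(f)$ of projective dimension $r-1$ \cite{Speyer}.
The sets on which $f$ is finite are the bases of the \emph{underlying matroid} $\underline f$.
We call $f$ \emph{uniform} if $\underline f$ is uniform, and \emph{realizable} if it records, up to a constant, the valuations of the maximal minors of some matrix.

\begin{defn}
For valuated matroids $f$ and $g$, we write $f\quot g$, and call $f$ a \emph{valuated quotient} of $g$, if all the lists \eqref{eq:incidence} vanish.
A chain of valuated quotients is a \emph{valuated flag matroid}.
A \emph{completion} of a pair $p\quot q$ of ranks $r\leq s$ is a chain $p=h_r\quot h_{r+1}\quot\cdots\quot h_s=q$ in which $h_k$ has rank $k$.
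\end{defn}

By \cite[Theorem~4.3.1]{BEZ}, the relation $f\quot g$ is equivalent to $L(f)\subseteq L(g)$.
Wang \cite[(P3) and Section~6.2]{Wang} asked whether completions always exist, and Eur \cite{Eur} recently found a pair of ranks $2$ and $4$ on eight elements that has none.
We settle the question for all values of the parameters.

\begin{maintheorem}\label{thm:A}
Let $0\leq r\leq s\leq n$.
Every pair $p\quot q$ of ranks $r$ and $s$ on $n$ elements has a completion if and only if
\begin{equation}\label{eq:condition}
 \min\{r,\ s-r,\ n-s\}\leq1\qquad\text{or}\qquad r+(n-s)\leq5.
\end{equation}
When \eqref{eq:condition} fails, there is a pair without a completion in which $p$ and $q$ are each uniform and realizable.
\end{maintheorem}

We also show that all the intermediate ranks can be missing at once, however many there are.
The case $s=4$ of the next statement is Eur's theorem.

\begin{maintheorem}\label{thm:B}
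For every $s\geq4$ there is a pair $p\quot q$ of ranks $2$ and $s$ on $s(s-2)$ elements, each uniform and realizable, such that no valuated matroid $h$ with $2<\rk h<s$ satisfies $p\quot h\quot q$.
\end{maintheorem}

Ranks below $r$ and above $s$ can always be supplied by Murota's truncation and its dual \cite{Mur97}.
So Theorem~\ref{thm:A} says that the map of flag Dressians
\[
 \FlDr(1,2,\dotsc,n-1;n)\longrightarrow\FlDr(r_1,\dotsc,r_k;n)
\]
is surjective exactly when each consecutive pair $(r_i,r_{i+1})$ satisfies \eqref{eq:condition}.
This is always the case for $n\leq7$.
For $n=8$, the pairs that fail are $(2,4)$, $(3,5)$, and $(4,6)$.
For every $n$, a tropical line inside a tropical linear space of codimension at most three is part of a complete flag.

Completions were previously known to exist for $r\leq1$ and dually for $s\geq n-1$, by \cite{Mur97} and \cite[Theorem~F]{Wang}, and for $n\leq5$, where every flag is realizable \cite{BEZ}.
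Eur's example, with duality and direct sums, gives failure when all three of $r$, $s-r$, $n-s$ are at least $2$ and one of $r$, $n-s$ is at least $4$.
The new cases of Theorem~\ref{thm:A} are the positive ones $(r,n-s)=(2,2),(2,3),(3,2)$ and the negative one $(r,n-s)=(3,3)$, each with arbitrary $s-r\geq2$.
Our examples borrow from \cite{Eur} the division of the ground set into two halves and the use of pairs within a half.
For the analogous failure among oriented matroids, found by Richter-Gebert, see \cite{Wu}.
For uniform pairs, condition \eqref{eq:condition} also decides the common extension question of \cite[Remark~2.24]{JL} and \cite[Remark~5.8]{BLS}; see Remark~\ref{rem:extension}.

\subsection*{Conventions}
We use the following standard facts; see \cite{Speyer,BEZ}, \cite[Chapter~4]{MS}, and \cite[Theorem~1.3]{BLS}.
We view $L(f)$ as a closed subset of $\Rb^E$.
The \emph{cocircuits} of $f$ are the vectors $(f(Ij))_{j\in E}$, with entries $\infty$ on $I$, and \eqref{eq:incidence} says that each cocircuit of $f$ lies in $L(g)$.
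The dual $f^*(S)=f(E\setminus S)$ reverses the relation $\quot$.

Write $e_F$ for the indicator vector of $F\subseteq E$.
For $x\in\RR^E$, the minimizers of $f(B)-\sum_{j\in B}x_j$ are the bases of a matroid $f_x$, and $x\in L(f)$ if and only if $f_x$ is loopless.
When $\underline f$ is loopless, these finite points are dense in $L(f)$.
If $f\quot g$, then $\underline f$ is a matroid quotient of $\underline g$, and $f_x$ is a matroid quotient of $g_x$.
In particular, flats of $f_x$ are flats of $g_x$, and $\rk_{g_x}-\rk_{f_x}$ is a nondecreasing set function.

All realizations are over the field $K$ of Hahn series in $t$ with real exponents and complex coefficients, whose valuation ring we denote by $\OO$.
Every valuated matroid of rank $2$ is realizable over $K$.
If a matrix over $K$ realizes $f$, then every point of $L(f)$ is the valuation of a vector in its row space.

\section{The examples with a tropical line}\label{sec:line}

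The examples in this section and the next work by forcing an intermediate $h$ to violate the following inequality.

\begin{lem}\label{lem:two}
If $h$ is a valuated matroid on $E=F\sqcup G$, then $\rk_{h_0}(F)+\rk_{h_{e_F}}(G)\leq\rk h$.
\end{lem}

\begin{proof}
Let $B$ and $B'$ be bases of $h_0$ and $h_{e_F}$.
Then $h(B)\leq h(B')$ and $h(B')-|B'\cap F|\leq h(B)-|B\cap F|$.
Hence $|B\cap F|\leq|B'\cap F|=\rk h-|B'\cap G|$.
\end{proof}

We now define the pair in Theorem~\ref{thm:B}.
Put $m=s-2$, and let $E=F\sqcup G$, where
\[
 G=A_1\sqcup\dots\sqcup A_m,\qquad F=C_0\sqcup\dots\sqcup C_{m-1},\qquad |A_i|=2,\quad |C_i|=m.
\]
Let $p(ij)$ be the number of sets among $A_1,\dotsc,A_m,F,C_0,\dotsc,C_{m-1}$ that contain both $i$ and $j$.
These sets are pairwise nested or disjoint, so $p(ij)=\val(z_i-z_j)$ for suitable $z_j\in\CC[t]$.
Thus $p$ is a uniform valuated matroid, realized by the columns $(1,z_j)^{\mathsf T}$.
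Both $p_0$ and $p_{e_F}$ are loopless.
The parallel classes of $p_0$ are $A_1,\dotsc,A_m,F$, and those of $p_{e_F}$ are $G,C_0,\dotsc,C_{m-1}$.

Let $V=\CC^m$ have basis $\epsilon_1,\dotsc,\epsilon_m$, let $V_i\subset V$ be the $i$th coordinate hyperplane, and let $W=\CC^2$ have basis $\alpha,\beta$.
Assign a vector $(v_j,w_j)\in V\oplus W$ to each $j\in E$ as follows.
\begin{itemize}
\item The two elements of $A_i$ share one generic vector $v_j\in V$, and have separate generic vectors $w_j\in W$.
\item The elements $c_1,\dotsc,c_m$ of $C_0$ receive $(\epsilon_1,\alpha),\dotsc,(\epsilon_m,\alpha)$.
\item For $i\geq1$, each $j\in C_i$ receives $(v_j,\beta)$, with $v_j$ generic in $V_i$.
\end{itemize}
With generic $\gamma_j\in V\oplus W$, let $q$ be the uniform valuated matroid realized by the columns
\[
 (v_j,w_j)+t^2\gamma_j\quad(j\in G),\qquad (tv_j,w_j)+t^2\gamma_j\quad(j\in F).
\]
Setting $t=0$ shows that $q_0$ is the matroid of the vectors $(v_j,w_j)$ for $j\in G$ and $(0,w_j)$ for $j\in F$.
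If we first divide the columns in $F$ by $t$ and multiply the $W$-rows by $t$, we see that $q_{e_F}$ is the matroid of the vectors $(v_j,0)$ for $j\in G$ and $(v_j,w_j)$ for $j\in F$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By genericity, each $A_i$ is an independent flat of $q_0$.
In $q_{e_F}$, the set $C_0$ is a basis of $\{(v,(v_1+\dots+v_m)\alpha):v\in V\}$, and $C_i$ is a basis of $V_i\oplus\CC\beta$ for $i\geq1$.
These subspaces contain no other elements, so each $C_i$ is an independent flat of $q_{e_F}$.

Suppose $X$ is an independent flat of $q_x$, and $y\in\RR_{\geq0}^E$ is supported on $X$.
The bases of $q_x$ containing $X$ cover $E$ and are bases of $q_{x+y}$, so $x+y\in L(q)$.
Since $L(q)$ is closed, $y$ may also have infinite entries.
Every cocircuit of $p$ has this form, with $(x,X)=(0,A_i)$ or $(e_F,C_i)$.
Therefore $p\quot q$.

Now suppose $p\quot h\quot q$, where $h$ has rank $k$ and $2<k<s$.
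We contradict Lemma~\ref{lem:two} by proving
\[
 \rk_{h_0}(F)\geq2\qquad\text{and}\qquad\rk_{h_{e_F}}(G)\geq k-1.
\]

Assume the first inequality fails, so that $F$ has rank $1$ in $h_0$.
In $q_0$, the sets $F$ and $A_i\cup F$ have ranks $2$ and $3$, so $A_i\cup F$ has rank at most $2$ in $h_0$.
As $A_i$ is a flat of $h_0$, it has rank $1$ there.
For $i\neq1$, the set $A_1\cup A_i$ spans $F$ in $q_0$, and hence in $h_0$.
So $A_1\cup A_i\cup F$ has rank at most $2$ in $h_0$.
Since $A_1\cup F$ already has rank $2$, it spans every $A_i$.
This gives $k=2$, a contradiction.

Assume the second inequality fails.
The function $\delta=\rk_{q_{e_F}}-\rk_{h_{e_F}}$ is nondecreasing, with maximum $d=s-k>0$, and $\delta(G)\geq m-(k-2)=d$.
For each $i\geq0$, the set $G\cup C_i$ has rank $s-1$ in $q_{e_F}$, and hence rank $k-1$ in $h_{e_F}$.
As $C_i$ is a flat of $h_{e_F}$, its rank there is at most $k-2$.
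Thus $\delta(C_i)=d$.

For $1\leq i\leq m-1$, the set $H_i=C_i\cup(C_0\setminus c_i)$ spans the hyperplane $V_i\oplus W$, which does not contain $c_i$.
Since $\delta(H_i)=d$, the set $H_i$ has rank $k-1$ in $h_{e_F}$, while $H_i\cup c_i$ is spanning.
So $c_i$ is not in the closure of $C_0\setminus c_i$ in $h_{e_F}$.
As $c_m$ is not a loop, $C_0$ is independent in $h_{e_F}$.
This gives $\delta(C_0)=0$, again a contradiction.
\end{proof}

\section{A second eight-element example}\label{sec:self}

The next example has ranks $3$ and $5$, and is self-dual.
Let $G=\{1,\dotsc,5\}$ and $F=\{6,7,8\}$, and put $\kappa(S)=|S\cap F|$.
With generic $\gamma_5,\dotsc,\gamma_8\in\CC^3$, let $p$ be realized by the columns
\[
 (1,0,0),\quad(0,1,0),\quad(0,0,1),\quad(1,1,1),\quad(1,1,0)+t\gamma_5,\quad(1,0,1)+t\gamma_f\ \ (f\in F).
\]
Explicitly,
\[
 p(S)=\begin{cases}
 2,&S=F,\\
 1,&\kappa(S)=2,\text{ or $S$ is one of }125,\ 345,\ 13f,\ 24f\text{ with }f\in F,\\
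 0,&\text{otherwise}.
 \end{cases}
\]
Let $\sigma$ be the transposition of $2$ and $3$.
For a valuated matroid $h$ on $E=F\sqcup G$, define
\[
 h^\dagger(S)=h(E\setminus\sigma S)+\kappa(S).
\]
This operation preserves uniformity and realizability, reverses $\quot$, and satisfies $h^{\dagger\dagger}=h+3$.
Set $q=p^\dagger$.

\begin{prop}\label{prop:358}
We have $p\quot q$, and no $h$ of rank $4$ satisfies $p\quot h\quot q$.
\end{prop}

\begin{proof}
The function $p$ is invariant under permutations of $F$ and under the Klein four-group acting on $1234$.
Up to these symmetries and additive constants, its cocircuits are of the following two kinds.
\[
\begin{array}{c|c|ccccc|ccc}
 &I&1&2&3&4&5&6&7&8\\\hline
 &12&\infty&\infty&0&0&1&0&0&0\\
 \text{first kind}&14&\infty&0&0&\infty&0&0&0&0\\
 &15&\infty&1&0&0&\infty&0&0&0\\\hline
 &13&\infty&0&\infty&0&0&1&1&1\\
 \text{second kind}&16&\infty&0&1&0&0&\infty&1&1\\
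 &56&0&0&0&0&\infty&\infty&1&1\\
 &67&0&0&0&0&0&\infty&\infty&1
\end{array}
\]
Up to a constant, each list \eqref{eq:incidence} for $(p,q)$ is $x+\sigma x'-e_F$, where $x$ and $x'$ are such cocircuits.
If both are of the first kind, the minimum $-1$ occurs three times on $F$.
If they are of different kinds, all entries are nonnegative, and $0$ occurs either twice on $F$, or once on $F$ and at least once on $G$.
If both are of the second kind, the entries on $F$ are positive.
On $G$, the vector $x$ is zero outside one of $13,24,5$, and $\sigma x'$ is zero outside one of $12,34,5$.
So the minimum $0$ occurs at least twice.
Hence $p\quot q$.

Suppose $p\quot h\quot q$ with $h$ of rank $4$.
We claim that $\rk_{h_0}(F)\geq2$.
The bases of $q_0$ are the complements of the triples that meet $F$, other than the triples $12f$ and $34f$.
Thus in $q_0$ the set $G$ is a basis, $F$ has rank $2$, and $125\cup F$ and $345\cup F$ have rank at most $4$.
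If the claim fails, these last two sets have rank at most $3$ in $h_0$.
The sets $125$ and $345$ are flats of $p_0$, hence of $h_0$, so they have rank at most $2$ in $h_0$.
They share the nonloop $5$, which gives $\rk_{h_0}(G)\leq3$.
This is impossible, because $G$ spans $q_0$ and therefore $h_0$.

Since $p\quot h^\dagger\quot q$, the claim also gives a basis $S$ of $(h^\dagger)_0$ with $\kappa(S)\geq2$.
Then $E\setminus\sigma S$ is a basis of $h_{e_F}$ with at least three elements in $G$.
This contradicts Lemma~\ref{lem:two}.
\end{proof}

\section{Completing a line in codimension at most three}\label{sec:positive}

We build all the missing constituents at once, as the layers of a single function.
By \cite[Theorem~3.2]{Mur16}, a function $g:2^E\to\Rb$ is \emph{$\Mn$-convex} if and only if the sets on which it is finite form a generalized matroid, and the following hold for all $X\subseteq E$ and distinct $i,j,k,l\notin X$.
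\begin{enumerate}[label=(M\arabic*)]
\item $g(Xij)+g(X)\geq g(Xi)+g(Xj)$.
\item The list $g(Xij)+g(Xk),\ g(Xik)+g(Xj),\ g(Xjk)+g(Xi)$ vanishes.
\item The list $g(Xij)+g(Xkl),\ g(Xik)+g(Xjl),\ g(Xjk)+g(Xil)$ vanishes.
\end{enumerate}
The \emph{layers} of $g$ are its restrictions to the sets $\binom Ek$, omitting those that are identically $\infty$.
We need three more known facts.
\begin{enumerate}[label=(F\arabic*)]
\item If $g$ is $\Mn$-convex with lowest and highest layers of ranks $r$ and $s$, then $R(B)=g(B\cap E)$ is a valuated matroid of rank $s$ on $E\sqcup T$, where $|T|=s-r$ \cite[Proposition~3]{MSh}.
The layers arise from $R$ by contracting part of $T$ and deleting the rest, so they form a valuated flag matroid with all ranks from $r$ to $s$ \cite[Theorem~2.23]{JL}.
\item If $R$ is a valuated matroid on $E\sqcup T$, then $S\mapsto\min_{T'\subseteq T}R(S\cup T')$ is $\Mn$-convex \cite[Section~6]{Mur16}.
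\item If a matroid $P$ is a quotient of $Q$, then the sets that span $P$ and are independent in $Q$ form a generalized matroid; see \cite[Theorem~1.2]{BLS}.
\end{enumerate}
For a valuated matroid $q$, Murota \cite{Mur97} introduced the nondecreasing function
\begin{equation}\label{eq:u}
 u(S)=\min\{q(B):B\supseteq S\},
\end{equation}
whose layers are the truncations of $q$.
It is $\Mn$-convex, by (F2) applied to $q$ with every element doubled.

\begin{prop}\label{prop:complete}
Let $p\quot q$ have ranks $2$ and $s\geq3$, with $\underline p$ loopless and $1\leq n-s\leq3$.
Then $p$ and $q$ are the lowest and highest layers of an $\Mn$-convex function.
\end{prop}

We keep these hypotheses for the rest of the section.
The plan is to move a well-chosen point of $L(p)$ to the origin, and then to increase $u$ on certain sets, one branch of the tree $L(p)$ at a time.
The first lemma is the only place where we use $n-s\leq3$.
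Recall that the \emph{nullity} of a set is its size minus its rank.

\begin{lem}\label{lem:center}
There is a finite point $x\in L(p)$ such that each parallel class $F$ of $p_x$ satisfies one of the following.
\begin{enumerate}[label=(\roman*)]
\item $p(ij)=\infty$ for all distinct $i,j\in F$.
\item $F$ has nullity at most $1$ in $q_x$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a pair $(x,F)$ bad if it satisfies neither condition.
If there is no bad pair, any finite point works.
Otherwise choose a bad pair with $|F|$ minimal, and normalize so that $x=0$ and $\min p=0$.
Then $\ell=\min_{i,j\in F}p(ij)$ is positive and finite.
For $0<\tau\leq\ell$, the matroid $p_{\tau e_F}$ is loopless and has $E\setminus F$ as a parallel class.
If $\tau<\ell$, its only other class is $F$.
If $\tau=\ell$, its other classes are proper subsets of $F$.

Let $\nu_\tau$ denote nullity in $q_{\tau e_F}$, so that $\nu_\tau(F)+\nu_\tau(E\setminus F)\leq n-s\leq3$.
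For a fixed set $X$, the condition $\nu_\tau(X)\leq1$ is closed in $\tau$, because being a basis of $q_{\tau e_F}$ is a closed condition.
Let $\tau^*$ be the least $\tau\in[0,\ell]$ with $\nu_\tau(F)\leq1$, or $\tau^*=\ell$ if there is none.
Then $\tau^*>0$, and $\nu_\tau(E\setminus F)\leq1$ for $0\leq\tau<\tau^*$, hence also for $\tau=\tau^*$.
Every other class at $\tau^*e_F$ either equals $F$ and satisfies (ii), or is smaller than $F$.
So no class at $\tau^*e_F$ is bad.
\end{proof}

Subtracting a linear function and constants, we may assume that $x=0$ and $\min p=\min q=0$.
We call the parallel classes of $p_0$ the \emph{branches}.
They are flats of $q_0$.
If $i$ and $j$ lie in different branches, then $p(ij)=u(ij)=0$, and $u$ is also zero on sets of size at most one.
A subset $S$ of a branch $F$ is \emph{tight} if $u(Sc)=u(S)$ for every $c\notin F$.

\begin{lem}\label{lem:patch}
For each branch $F$, there are an element $c_F\notin F$ and a function $g_F\geq u$ on the subsets of $F$ with the following properties.
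Call $S\subseteq F$ \emph{raised} if $g_F(S)>u(S)$.
\begin{enumerate}[label=(P\arabic*)]
\item $g_F$ agrees with $p$ on pairs, and is finite exactly on the subsets that span $\underline p$ and are independent in $\underline q$.
\item Raised sets are tight, and subsets of raised sets are raised.
\item If we extend $g_F$ by $g_F(Sc_F)=u(Sc_F)$, then (M1)--(M3) hold on $F\cup c_F$ for every nonempty $X\subseteq F$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $F$ satisfies (i).
Take any $c_F\notin F$, and let $g_F\equiv\infty$ on the subsets of $F$.
Then (P1) and (P3) are immediate, and the raised sets are those with $u(S)<\infty$.
Given such a set $S$ and $c\notin F$, choose $B\supseteq S$ with $q(B)=u(S)$.
If $c\in B$, then $u(Sc)=u(S)$.
Otherwise, the list \eqref{eq:incidence} with $I$ an element of $F$ and $J=Bc$ gives some $j\in B\setminus F$ with $q(Bc\setminus j)\leq q(B)$.
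Again $u(Sc)=u(S)$, which proves (P2).

Now suppose that $F$ satisfies (ii).
We replace $L(q)$ by a tropical hyperplane containing it, and realize that hyperplane together with $p$.

\smallskip\noindent\emph{The hyperplane.}
Let $c\notin F$.
As $F$ is a flat of $q_0$, the set $Fc$ has nullity at most $1$.
So it lies in an $(s+1)$-set $J$ that contains a basis $B$ of $q_0$.
Define $y^c_j=q(J\setminus j)$ for $j\in J$, and $y^c_j=\infty$ otherwise.
Then $\min y^c=0$, and
\begin{equation}\label{eq:uy}
 u(S)=\min_{j\notin S}y^c_j\qquad\text{for all }S\subseteq Fc.
\end{equation}
Indeed, suppose $B'\supseteq S$ has $q(B')=u(S)<\infty$, and let $i\in B'\setminus J$.
The exchange property gives $k\in B\setminus B'$ with $q(B'k\setminus i)+q(Bi\setminus k)\leq q(B')+q(B)$.
Since $q(B)=\min q$, we may replace $B'$ by $B'k\setminus i$.
Repeating this brings $B'$ inside $J$, which proves \eqref{eq:uy}.

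Choose $c_F\notin F$ to maximize $u(Fc_F)$, and put $y=y^{c_F}$.
We claim that if $S\subseteq F$ is not tight, then
\begin{equation}\label{eq:nontight}
 y_{c_F}\leq y_j\quad\text{for }j\notin S,\qquad y_{c_F}<y_j\quad\text{for }j\notin Fc_F,\qquad y_{c_F}<\infty.
\end{equation}
Let $c\notin F$ satisfy $u(Sc)>u(S)$.
By \eqref{eq:uy}, the element $c$ is the unique minimizer of $y^c$ outside $S$.
Hence $u(S)=u(F)<u(Fc)\leq u(Fc_F)$.
Applying \eqref{eq:uy} with $c_F$ gives $y_{c_F}=u(F)=u(S)$, and \eqref{eq:nontight} follows.

\smallskip\noindent\emph{The realization.}
Realize $p$ by columns $\pi_j\in K^2$, in coordinates where a basis of $p_0$ is the standard basis.
The $\pi_j$ then generate $\OO^2$, and their reductions $\bar\pi_j\in\CC^2$ realize $p_0$.
The relation $p\quot q$ implies $y\in L(p^*)$.
So there is $\eta\in K^E$ with $\val\eta=y$ and $\sum_j\eta_j\pi_j=0$.
As $\min y=0$, the module $\Lambda=\OO^E/\OO\eta$ is free of rank $n-1$.
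Let $\xi_j\in\Lambda$ be the image of the $j$th unit vector.
The map $\xi_j\mapsto\pi_j$ is a surjection $\Lambda\to\OO^2$.
Choose a basis of $\Lambda$ in which this map is the projection to the first two coordinates.

Consider the matrix with columns $\xi_j$.
Let $\mu(S)$ be the least valuation of an $|S|\times|S|$ minor with column set $S$.
Let $\mu'(S)\geq\mu(S)$ be the least valuation of such a minor that uses the first two rows.
The function $\mu'$ is $\Mn$-convex, by (F2) applied after appending the unit columns for rows $3,\dotsc,n-1$.
The function $\mu$ does not depend on the basis of $\Lambda$.
Computing it in the basis $(\xi_j)_{j\neq j_0}$, where $y_{j_0}=0$, gives $\mu(S)=\min_{j\notin S}y_j$.
By \eqref{eq:uy}, we therefore have $\mu=u$ on the subsets of $Fc_F$.
Define $g_F(S)=\mu'(S)$ for $S\subseteq F$.
Then (P1) holds, since two independent rows extend to a basis of the row space.

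Suppose $\mu(S)<\infty$.
Let $\Lambda_S$ be the intersection of $\Lambda$ with the $K$-span of the $\xi_j$ for $j\in S$.
It is a direct summand of $\Lambda$, and replacing these columns by a basis of $\Lambda_S$ lowers the valuation of every maximal minor by $\mu(S)$.
Let $\Pi_S\subseteq\CC^2$ be the image of $\Lambda_S$ under projection and reduction.
Reducing the minors, we find that
\[
 \mu'(S)=\mu(S)\quad\Longleftrightarrow\quad\Pi_S=\CC^2.
\]
The space $\Pi_S$ grows with $S$, so subsets of raised sets are raised.
It contains $\bar\pi_j$ for $j\in S$, so $\mu'(Sc_F)=u(Sc_F)$ for every nonempty $S\subseteq F$.
This gives (P3).

Finally, suppose $S\subseteq F$ is not tight.
Then $S\neq\emptyset$ and $u(S)<\infty$.
By \eqref{eq:nontight}, the vector
\[
 \eta_{c_F}^{-1}\sum_{j\notin S}\eta_j\xi_j=-\eta_{c_F}^{-1}\sum_{j\in S}\eta_j\xi_j
\]
lies in $\Lambda_S$, and its image in $\CC^2$ is $\bar\pi_{c_F}$ plus a combination of the $\bar\pi_j$ with $j\in F$.
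The latter vectors span a line, which lies in $\Pi_S$ and does not contain $\bar\pi_{c_F}$.
Hence $\Pi_S=\CC^2$, and $S$ is not raised.
This proves (P2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
Define
\[
 g(S)=\begin{cases}
 g_F(S),&S\text{ is contained in the branch }F,\\
 u(S),&S\text{ meets at least two branches}.
 \end{cases}
\]
By (P1) and (F3), the sets on which $g$ is finite form a generalized matroid, and the lowest layer of $g$ is $p$.
A raised set $S$ is tight and has $u(S)<\infty$, so $|S|<s$.
Hence the highest layer is $q$.

It remains to check (M1)--(M3).
For $X=\emptyset$, the first two are trivial and the third holds because $p$ is a valuated matroid.
If $X$ meets two branches, they are relations for $u$.
So let $X$ be a nonempty subset of a branch $F$.
We write $i,j,k$ for elements of $F\setminus X$, and $c,d$ for elements outside $F$.
A relation that involves no raised set holds because it holds for $u$, and one that involves no element outside $F$ holds by (P3).
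Six cases remain, and we use (P2) in them without further comment.

\begin{enumerate}[label=(\arabic*),leftmargin=2em,itemsep=3pt]
\item \emph{(M1) for $c,d$.}
Only $X$ can be raised, and it occurs on the larger side.

\item \emph{(M1) for $i,c$.}
If $Xi$ is not raised, the same reasoning applies.
If it is raised, then $X$ and $Xi$ are tight, so we may replace $c$ by $c_F$ and use (P3).

\item \emph{(M2) for $i,c,d$.}
Here $Xi$ is raised.
The terms $u(Xic)+u(Xd)$ and $u(Xid)+u(Xc)$ both equal $u(Xi)+u(X)$, which is at most the remaining term $g(Xi)+u(Xcd)$.

\item \emph{(M3) for $i,j,c,d$.}
Here $Xij$ is raised.
The terms $u(Xic)+u(Xjd)$ and $u(Xid)+u(Xjc)$ both equal $u(Xi)+u(Xj)$.
By (M1) for $u$, this is at most $u(Xij)+u(X)\leq g(Xij)+u(Xcd)$.

\item \emph{(M2) for $i,j,c$.}
We may assume that $Xi$ is raised.
If $Xj$ is tight, replace $c$ by $c_F$ and use (P3).
Otherwise $u(Xj)<\infty$, neither $Xj$ nor $Xij$ is raised, and the three terms are
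\[
 u(Xij)+u(X),\qquad u(Xi)+u(Xj),\qquad g(Xi)+u(Xjc).
\]
For every $c$, the third term is strictly larger than the second.
The list vanishes for $c=c_F$ by (P3), so
\begin{equation}\label{eq:modular}
 u(Xij)+u(X)=u(Xi)+u(Xj)\qquad\text{if $Xi$ is raised and $Xj$ is not tight}.
\end{equation}
Hence the list vanishes for every $c$.

\item \emph{(M3) for $i,j,k,c$.}
We may assume that $Xij$ is raised, so that $Xi$ and $Xj$ are raised.
If $Xk$ is tight, replace $c$ by $c_F$ and use (P3).
Otherwise $Xik$ and $Xjk$ are not raised, and the three terms are
\[
 u(Xik)+u(Xj),\qquad u(Xjk)+u(Xi),\qquad g(Xij)+u(Xkc).
\]
By \eqref{eq:modular}, the first two both equal $u(Xi)+u(Xj)+u(Xk)-u(X)$.
By (M1) for $u$, this is at most $u(Xij)+u(Xk)$, and so at most the third term.\qedhere
\end{enumerate}
\end{proof}

\section{The classification}

Call $(r,s,n)$ \emph{obstructed} if some pair $p\quot q$ of ranks $r$ and $s$ on $n$ elements, each uniform and realizable over $K$, has no completion.

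\begin{lem}\label{lem:grow}
If $(r,s,n)$ is obstructed and $0<r<s<n$, then $(r,s,n+1)$, $(r+1,s+1,n+1)$, and $(r,s+1,n+1)$ are obstructed.
\end{lem}

\begin{proof}
Let $p\quot q$ be such a pair, and let $e$ be a new element.
For a uniform $f$ of positive rank, define $f^+$ on $E\cup e$ by
\[
 f^+(S)=f(S),\qquad f^+(Se)=\min_{j\in E\setminus S}f(Sj)\qquad(S\subseteq E).
\]
It is uniform, and appending a generic $\CC$-linear combination of the columns to a realization of $f$ realizes $f^+$.
It is also the truncation of $\tilde f=f\oplus U_{1,1}$, so $L(f^+)\subseteq L(\tilde f)$.
For a finite $x\in L(\tilde f)$, the bases of $(f^+)_x$ are the sets $B\setminus j$, where $B$ is a basis of $\tilde f_x$ and $j\in B$ indexes a smallest coordinate of $x$.
So $x\in L(f^+)$ exactly when the indices of the smallest coordinates have rank at least $2$ in $\tilde f_x$.
This condition passes from $p$ to $q$, and hence $p^+\quot q^+$.
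The set $E$ spans $\underline{q^+}$, so a completion of $p^+\quot q^+$ would restrict to a completion of $p\quot q$.
This handles $(r,s,n+1)$, and duality gives $(r+1,s+1,n+1)$.

For the last triple, define $q_N$ of rank $s+1$ by
\[
 q_N(Se)=q(S),\qquad q_N(S)=N+\min_{j\in S}q(S\setminus j)\qquad(S\subseteq E).
\]
It is uniform and realizable, since its dual is $(q^*)^+$ with the new column scaled by $t^N$.
We check that $p^+\quot q_N$ for large $N$.
The restriction to $E$ of a cocircuit of $p^+$ is a coordinatewise minimum of cocircuits of $p$, so it lies in $L(q)$.
If $e\notin J$, the list \eqref{eq:incidence} is therefore an entrywise minimum of vanishing lists, and it vanishes.
If $e\in J$, the entries with $j\neq e$ do not depend on $N$ and attain a finite minimum twice, while the entry with $j=e$, if present, tends to $\infty$.

Suppose $p^+\quot q_N$ has a completion for arbitrarily large $N$.
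Normalize the intermediate constituents to have minimum $0$, and pass to a subsequence along which their values converge in $[0,\infty]$.
Vanishing is a closed condition, so the limit is a completion of $p^+\quot q\oplus U_{1,1}$.
Deleting $e$ projects each tropical linear space to $\Rb^E$, and so gives a chain of valuated quotients from $p$ to $q$.
Its ranks increase by at most one at each step, because a coloop of one constituent is a coloop of all higher ones.
This contradicts the choice of $p\quot q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The triple $(2,4,8)$ is obstructed, by \cite{Eur} or Theorem~\ref{thm:B}, and so is its dual $(4,6,8)$.
Proposition~\ref{prop:358} adds $(3,5,8)$.
The corresponding values of $(r,\,s-r,\,n-s)$ are $(2,2,4)$, $(4,2,2)$, and $(3,2,3)$.
These are the minimal values violating \eqref{eq:condition}, and Lemma~\ref{lem:grow} increases any one coordinate while fixing the other two.
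So every triple violating \eqref{eq:condition} is obstructed.

Conversely, assume \eqref{eq:condition}, and argue by induction on $n$.
We may assume that $s-r\geq2$ and, by duality, that $r\leq n-s$.
Then either $r\leq1$, or $r=2$ and $n-s\in\{2,3\}$.

Suppose $\underline p$ has a loop $z$.
If $z$ is not a loop of $\underline q$, let $q'$ be the contraction $q/z$, with $z$ restored as a loop.
Then $L(q')=\{x\in L(q):x_z=\infty\}$, so $p\quot q'\quot q$, and it suffices to complete $p\quot q'$.
In either case we can remove the common loop $z$.
Altogether this lowers one of $s-r$ and $n-s$ by one, and fixes the other and $r$.
Condition \eqref{eq:condition} is preserved, so induction applies.

Now suppose $\underline p$ is loopless.
If $r=1$, translate so that $p\equiv0$ and $\min q=0$.
Then $q_0$ is loopless, so $p$ is the rank $1$ layer of \eqref{eq:u}, and the higher layers give a completion; this case is \cite[Theorem~F]{Wang}.
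If $r=2$, apply Proposition~\ref{prop:complete} and (F1).
\end{proof}

\begin{rem}[Common extensions]\label{rem:extension}
A \emph{common extension} of $p\quot q$ is a valuated matroid $R$ on some $E\sqcup T$ with $R/T=p$ and $R\setminus T=q$, up to constants.
It yields a completion, as noted in \cite{Eur}.
Conversely, suppose that \eqref{eq:condition} holds, that $\underline p$ has no loops, and that $\underline q$ has no coloops.
Then $p$ and $q$ are the extreme layers of an $\Mn$-convex function, by Proposition~\ref{prop:complete}, by \eqref{eq:u} restricted to nonempty sets, by their duals, or by \cite[Theorem~1.3]{BLS} when $s-r=1$.
So (F1) provides a common extension.
The function \eqref{eq:u} and its dual also cover $r=0$ and $s=n$.
Hence every uniform pair of ranks $r$ and $s$ on $n$ elements has a common extension if and only if \eqref{eq:condition} holds.
\end{rem}

\subsection*{AI disclosure}
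The new examples, the proofs, and the text were produced by Claude, an AI system.
They have not been checked by computer or by a human reader.

\end{document}
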